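\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc A Short Proof that Regular Tubes\\[3pt] Do Not Collapse}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}
\section{\sc Introduction}

An ideal fluid in three dimensions, with velocity $u$ and pressure $p$,
obeys the Euler equations
\[
(\partial_t+u\cdot\nabla_x)\,u=-\nabla_x p,\qquad \nabla_x\cdot u=0 .
\]
The theorems of Beale--Kato--Majda [1] and Constantin--Fefferman--Majda [2]
tie the breakdown of a smooth solution to the size and the direction of its
vorticity. It is therefore natural to ask whether a vortex tube can be
squeezed to zero thickness at a finite time $T$. C\'ordoba and Fefferman [3]
excluded this for ``regular tubes'' when $\int_0^T\sup_x|u|\,dt<\infty$.
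Their theorem holds for every $C^1$ divergence-free velocity field.

We know of two earlier approaches to the theorem. The proof in [3]
differentiates the volume of the part of the tube between two moving planes.
It writes the wall of the tube locally as a graph, derives a transport
formula for cross-sections and a slicing formula for surface integrals, and
then applies the divergence theorem to the truncated tube.

The second approach is the exclusion of ``squirt singularities'' by
C\'ordoba, Fefferman and de la Llave [4], which covers other geometries as
well; see also [5, \S3.2]. Near time $T$ particles travel only a short way,
so a fixed volume of fluid stays trapped. This argument is brief once one
has the flow map, Liouville's theorem on its Jacobian, and the fact that
particles do not cross the wall. Under the hypotheses of [3], that last fact
needs a proof of its own, such as an invariance argument of Nagumo type [6]:
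the function defining the tube is only $C^1$, and it solves the transport
equation only on its zero set.

The aim of this note is a proof that needs neither the geometry of the wall
nor particle paths. We integrate one explicit function over a fixed
rectangular box. There is a single error term, and the mean value theorem
disposes of it. No surface integral, implicit function, ordinary differential
equation or change of variables appears. The proof also works for velocity
fields that are merely continuous, for which particle paths need not be
unique.

The ingredients have familiar sources. The two moving planes are those of
[3]. Cutoffs that travel at the maximal speed go back at least to
Kruzhkov [7], and smoothed step functions of a defining function are standard
in level set methods [8]. What we add is the observation that their product
proves the theorem directly.

\section{\sc Regular Tubes}

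We recall the setting of [3]. Fix $T>0$ and a closed, bounded box
$Q=I_1\times I_2\times[a,b]\subset\mathbb R^3$ with non-empty interior.
Given $\theta\in C^1(Q\times[0,T))$, put
\begin{equation}\label{tube}
\Omega_t=\{x\in Q:\ \theta(x,t)<0\},\qquad
\Omega_t(x_3)=\{(x_1,x_2):\ (x_1,x_2,x_3)\in\Omega_t\}.
\end{equation}
Write $\partial_j=\partial/\partial x_j$. The family $\Omega_t$ is a
{\it regular tube} if
\begin{equation}\label{grad}
(\partial_1\theta,\partial_2\theta)\ne(0,0)\quad\text{wherever }\theta=0,
\end{equation}
and if, for every $x_3\in[a,b]$ and $t\in[0,T)$,
\begin{gather}
\Omega_t(x_3)\ne\emptyset,\label{nonempty}\\
\overline{\Omega_t(x_3)}\subset\operatorname{interior}(I_1\times I_2).
\label{sides}
\end{gather}
For a $C^1$ velocity field $u=(u_1,u_2,u_3)$ on $Q\times[0,T)$, let
$D=\partial_t+u\cdot\nabla_x$. The tube {\it moves with} $u$ if
\begin{equation}\label{moves}
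D\theta=0\quad\text{wherever }\theta=0 .
\end{equation}

By itself, \eqref{moves} does not keep the fluid inside the tube. For
instance, in a wide box about the $x_3$-axis, $u=0$ and
$\theta=(x_1^2+x_2^2+t-T)^3$ satisfy every condition except \eqref{grad}, and
this tube collapses. Any proof must therefore combine \eqref{moves} with
\eqref{grad}. We do so in Section 3.

\section{\sc Statement of the Main Result}

\noindent{\bf Theorem} (C\'ordoba--Fefferman [3]){\bf:}
{\it Suppose that the regular tube $\Omega_t$ moves with a $C^1$ field $u$
satisfying $\nabla_x\cdot u=0$ and
\begin{equation}\label{speed}
\int_0^T\sup_{x\in Q}|u(x,t)|\,dt<\infty .
\end{equation}
Then}
\[
\liminf_{t\to T-}\Vol(\Omega_t)>0 .
\]

\section{\sc A Calculus Estimate for Regular Tubes}

Fix $0\le s<t<T$. Let $K=Q\times[s,t]$, and let $L_\eps$ be the set of points
of $K$ at which $|\theta|\le\eps$. We claim that
\begin{equation}\label{layer}
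\frac1\eps\int_{L_\eps}|D\theta|\,dx\,d\tau\longrightarrow0
\qquad\text{as }\eps\to0+.
\end{equation}

By \eqref{grad}, the function
$\max(|\theta|,|\partial_1\theta|,|\partial_2\theta|)$ has a positive minimum
$2c$ on $K$. By uniform continuity, we can cut $K$ into finitely many
rectangular boxes, on each of which one of $|\theta|$, $|\partial_1\theta|$,
$|\partial_2\theta|$ is everywhere at least $c$. Let $\eps<c$. A box on which
$|\theta|\ge c$ misses $L_\eps$. In a box on which $|\partial_j\theta|\ge c$,
two points of $L_\eps$ that differ only in $x_j$ are at most $2\eps/c$ apart,
by the mean value theorem. So, by Fubini's theorem, $L_\eps$ has measure at
most $C\eps$, with $C$ independent of $\eps$.

Now let $\delta>0$. By \eqref{moves}, $\theta$ has no zero on the compact set
$K\cap\{|D\theta|\ge\delta\}$, so this set misses $L_\eps$ for all small
$\eps$. The quantity in \eqref{layer} is then at most $C\delta$, which proves
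the claim.

\section{\sc Proof of the Theorem}

The function $U(\tau)=\max_{x\in Q}|u(x,\tau)|$ is continuous on $[0,T)$, and
integrable by \eqref{speed}. As in [3], set
\[
A(\tau)=a+\int_\tau^T U,\qquad B(\tau)=b-\int_\tau^T U,
\]
so that
\begin{equation}\label{planes}
D(x_3-A)=U+u_3\ge0,\qquad D(B-x_3)=U-u_3\ge0 .
\end{equation}
Fix $s<T$ so near $T$ that $A(s)<B(s)$. The set
\[
E=\{x\in\Omega_s:\ A(s)<x_3<B(s)\}
\]
is open in $Q$, and non-empty by \eqref{nonempty}, so it has positive volume.
It is enough to show that $\Vol(\Omega_t)\ge\Vol(E)$ for each fixed
$t\in(s,T)$.

Take a nondecreasing $h\in C^1(\mathbb R)$ with $h=0$ on $(-\infty,0]$ and
$h=1$ on $[1,\infty)$, and define
\[
f_\eps(x,\tau)=h\Big(\frac{-\theta(x,\tau)}{\eps}\Big)\,
h\Big(\frac{x_3-A(\tau)}{\eps}\Big)\,
h\Big(\frac{B(\tau)-x_3}{\eps}\Big).
\]
This $C^1$ function is zero on $\partial Q$: its first factor vanishes on the
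four sides by \eqref{sides}, its second on the bottom, and its third on the
top. Since $\nabla_x\cdot u=0$, the fundamental theorem of calculus gives, at
each time,
\begin{equation}\label{parts}
\int_Q u\cdot\nabla_x f_\eps\,dx
=\sum_{j=1}^3\int_Q\partial_j(u_jf_\eps)\,dx=0 .
\end{equation}

Expand $Df_\eps$ on $K=Q\times[s,t]$ by the product rule. The terms in which
$D$ falls on the second or third factor are nonnegative, by \eqref{planes}.
The remaining term vanishes off $L_\eps$, and its absolute value is at most
$\eps^{-1}(\max h')\,|D\theta|$. Since $f_\eps(\cdot,t)$ is at most $1$ and
vanishes outside $\Omega_t$, we obtain, using \eqref{parts} for the equality,
\begin{align*}
\Vol(\Omega_t)\ \ge\ \int_Q f_\eps(x,t)\,dx
&=\int_Q f_\eps(x,s)\,dx+\int_K Df_\eps\,dx\,d\tau\\
&\ge\int_Q f_\eps(x,s)\,dx
-\frac{\max h'}{\eps}\int_{L_\eps}|D\theta|\,dx\,d\tau .
\end{align*}
As $\eps$ decreases to $0$, the function $f_\eps(\cdot,s)$ increases to the
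indicator function of $E$, and the last term tends to $0$ by \eqref{layer}.
Hence $\Vol(\Omega_t)\ge\Vol(E)>0$. \hfill$\blacksquare$

\medskip
\noindent{\bf Remark:} Derivatives of $u$ entered only in \eqref{parts}. If we
choose $h$ to vanish on $(-\infty,\frac12]$, then $f_\eps(\cdot,\tau)$ is a
$C^1$ function with compact support in the interior of $Q$. Consequently
$\int_Q u\cdot\nabla_xf_\eps\,dx=0$ as soon as $u(\cdot,\tau)$ is
divergence-free there in the sense of distributions. The theorem thus holds,
with the same proof, for all continuous fields $u$ with this property.

\section{\sc References}

\begin{enumerate}
\item J.~T. Beale, T. Kato, and A. Majda, ``Remarks on the breakdown of smooth
solutions for the 3-D Euler equations,'' {\it Comm. Math. Phys.}, {\bf 94},
pp.~61--66, (1984).

\item P. Constantin, C. Fefferman, and A. Majda, ``Geometric constraints on
potentially singular solutions for the 3-D Euler equations,''
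{\it Comm. Partial Differential Equations}, {\bf 21}, pp.~559--571, (1996).

\item D. C\'ordoba and C. Fefferman, ``On the collapse of tubes carried by 3D
incompressible flows,'' {\it Comm. Math. Phys.}, {\bf 222}, pp.~293--298,
(2001); arXiv:math/0101253.

\item D. C\'ordoba, C. Fefferman, and R. de la Llave, ``On squirt
singularities in hydrodynamics,'' {\it SIAM J. Math. Anal.}, {\bf 36},
pp.~204--213, (2004).

\item D. Chae, ``Incompressible Euler equations: the blow-up problem and
related results,'' arXiv:math/0703405, (2007).

\item M. Nagumo, ``\"Uber die Lage der Integralkurven gew\"ohnlicher
Differentialgleichungen,'' {\it Proc. Phys.-Math. Soc. Japan}, {\bf 24},
pp.~551--559, (1942).

\item S.~N. Kruzhkov, ``First order quasilinear equations in several
independent variables,'' {\it Math. USSR-Sb.}, {\bf 10}, pp.~217--243, (1970).

\item M. Sussman, P. Smereka, and S. Osher, ``A level set approach for
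computing solutions to incompressible two-phase flow,''
{\it J. Comput. Phys.}, {\bf 114}, pp.~146--159, (1994).
\end{enumerate}

\end{document}
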